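\documentclass{amsart}
\usepackage{amssymb,amscd}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\g}{\mathfrak g}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\Om}{\Omega}
\newcommand{\OD}{\Omega_{\mathrm{Der}}}
\newcommand{\om}{\omega}
\newcommand{\sub}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\begin{document}

\title[The Fr\"olicher-Nijenhuis calculus from Cartan's formulas]
{The Fr\"olicher-Nijenhuis calculus for derivation based differential forms,
from Cartan's formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubois-Violette and Michor \cite{DVM} constructed compatible
Fr\"olicher-Nijenhuis calculi on four graded differential algebras attached to
a non-commutative algebra. We give a short proof of their theorem, for
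arbitrary convenient algebras. The combinatorial identities for Chevalley
cochains are replaced by a uniqueness statement for derivations, which follows
from Cartan's formulas.
\end{abstract}

\maketitle

\section*{Table of contents}
\noindent
1. Introduction\\
2. Preliminaries: insertion operators and rigid Lie algebras of derivations\\
3. Insertion operators on universal differential forms\\
4. A rigid Lie algebra of derivations on Chevalley cochains\\
5. The calculus on the four graded differential algebras\\
6. Complements

\section{Introduction}

An associative algebra $A$ with unit has several candidates for its algebra of
differential forms. Let $\g=\Der(A)$ be its Lie algebra of derivations and $Z$
its center. The approach of \cite{DV}, in which $\g$ plays the role of the
vector fields, leads to the sequence
\[
\Om(A)\longrightarrow \OD(A)\subset C_Z(\g,A)\subset C(\g,A).
\]
It consists of the universal forms, their image in the Chevalley cochains, the
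$Z$-multilinear cochains, and all cochains. Theorem 8.1 of Dubois-Violette and
Michor \cite{DVM} provides each of these algebras $\fA$ with insertion
operators $i_K$ and Lie derivations $\cL_K$ for $K\in\Der(A,\fA)$. Their
commutators define two graded Lie brackets on $\Der(A,\fA)$, and the arrows
respect all of this. We give a new proof; the precise statement is in 5.2.

On a manifold \cite{FN}, and on $\Om(A)$ \cite{CKMV}, the calculus is easy,
because an equation between graded derivations can be tested on $A$ and $dA$.
For general derivations of $C(\g,A)$ this test fails, see \cite[5.3]{DVM}.
The proof in \cite{DVM} therefore starts from the algebraic bracket of
Nijenhuis and Richardson \cite{NR} and from explicit formulas for $\cL_K$ and
$[K,L]$. It compares $[\cL_K,\cL_L]$ with $\cL_{[K,L]}$ by means of four
further cochain identities, and it treats $\OD(A)$ by a separate induction.
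More recently Baishya and Das \cite{BD} obtained the bracket on $C(\g,\g)$
from a semidirect product. For this the Nijenhuis-Richardson algebra, the cup
product algebra, and the action of one on the other have to be established
first. For Lie algebroids, where every vector valued form is a finite sum of
decomposable ones, see \cite{N}, \cite{DY}; for the relation to derived
brackets see \cite{KS}.

Our proof differs in two places. Firstly, the test on $A$ and $dA$ \emph{is}
valid for those derivations of $C(\g,A)$ which turn into contractions $i_Y$
under repeated commutators with contractions $i_X$. By the Jacobi identity they
form a graded Lie algebra, and by Cartan's formulas it contains $d$. So the
easy argument applies after all. It needs neither the Nijenhuis-Richardson
theorem, nor the cup bracket, nor the coboundary operator of the adjoint
representation, and no composite of two shuffle sums is expanded. The explicit
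formulas come out afterwards, in 6.2. Secondly, we obtain the operators on
$\OD(A)$ by restriction from $C(\g,A)$, so that they are automatically well
defined and inherit all identities.

Several ingredients are known. Lemma 2.3 is the classical argument of
\cite{FN}, and Lemma 3.2 is the construction of \cite{CKMV} and
\cite[8.2]{DVM}. Induction with the relation $[i_X,i_K]=i_{i_XK}$ occurs in
\cite[5.2, 8.4]{DVM}, and comparison on generators in \cite[8.12]{DVM}. The
recursion in 4.3 is a prolongation of the kind used by Tanaka \cite{T} and
Kantor, see \cite[section 3]{LP}; it is close to the universal property of the
Nijenhuis-Richardson algebra in \cite{LMS}. What appears to be new is
Proposition 4.4, and its use in place of the computations.

We work with convenient vector spaces, as \cite{DVM} does. For the purely
algebraic theorem the reader may ignore the words `convenient' and `bounded'.

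\section{Preliminaries: insertion operators and rigid Lie algebras of
derivations}

\sub{2.1. Conventions}
Vector spaces are convenient, i.e.\ Hausdorff, locally convex and Mackey
complete. Linear and multilinear mappings, derivations included, are required
to be bounded. We use the following standard facts, see \cite{FK} and
\cite[sections 1, 2]{CKMV}. Products, closed subspaces, and spaces of
multilinear mappings of convenient spaces are convenient. The exponential law
$L(E,L(F,G))=L(E,F;G)$ holds. The completed tensor product $\tilde\otimes_A$
of convenient modules is universal for bounded $A$-balanced multilinear
mappings into convenient spaces.

Throughout, $A$ is a convenient associative algebra with unit, and $(\fA,d)$
is a convenient graded differential algebra with $\fA^0=A$ and $\fA^k=0$ for
$k<0$. The graded derivations of $\fA$ form a graded Lie algebra
$\bigoplus_k\Der_k\fA$ under $[D,E]=DE-(-1)^{kl}ED$, where $k,l$ are the
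degrees of $D,E$. We write $\Der(A,\fA)=\bigoplus_k\Der(A,\fA^k)$ for the
derivations of $A$ with values in the bimodules $\fA^k$.

\sub{2.2. Insertion operators, Lie derivations, and brackets}
A family of \emph{insertion operators} on $\fA$ assigns to each
$K\in\Der(A,\fA^k)$ a derivation $i_K\in\Der_{k-1}\fA$ such that
\[
i_Ka=0,\qquad i_K\,da=Ka\qquad(a\in A).
\]
The \emph{Lie derivation} is then $\cL_K=[i_K,d]\in\Der_k\fA$. It satisfies
$\cL_Ka=Ka$, and $\cL_K\,d=(-1)^kd\,\cL_K$ because $d^2=0$. For $K,L$ of
degrees $k,l$ we put
\begin{align*}
[K,L]^\wedge&=i_K\circ L-(-1)^{(k-1)(l-1)}\,i_L\circ K,\tag{1}\\
[K,L]&=\cL_K\circ L-(-1)^{kl}\,\cL_L\circ K.\tag{2}
\end{align*}
Since $i_K$ is an $A$-bimodule homomorphism, $i_K\circ L$ and $[K,L]^\wedge$
belong to $\Der(A,\fA)$. So does the \emph{Fr\"olicher-Nijenhuis bracket}
$[K,L]$, which is the restriction of $[\cL_K,\cL_L]$ to $A$.

Call a graded Lie algebra $\cD$ of derivations of $\fA$ \emph{rigid} if every
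homogeneous $D\in\cD$ which vanishes on $A$ and on $dA$ is zero.

\begin{stmt}{2.3. Lemma}
Suppose that $d$ and all insertion operators lie in a rigid graded Lie algebra
$\cD$. Then $K\mapsto i_K$ and $K\mapsto\cL_K$ are linear and injective, and
\begin{align*}
[i_K,i_L]&=i_{[K,L]^\wedge},\tag{1}\\
[\cL_K,\cL_L]&=\cL_{[K,L]},\tag{2}\\
[i_L,\cL_K]&=\cL_{i_L\circ K}+(-1)^k\,i_{[L,K]}.\tag{3}
\end{align*}
Moreover $[\ ,\ ]^\wedge$ and $[\ ,\ ]$ are graded Lie brackets on
$\Der(A,\fA)$, where $\Der(A,\fA^k)$ has degree $k-1$ for the first and degree
$k$ for the second.
\end{stmt}

\begin{proof}
All operators in question lie in $\cD$, so it suffices to test equations on
$a$ and $da$. This gives linearity. Injectivity holds because
$Ka=i_K\,da=\cL_Ka$. Both sides of (1) send $a$ to $0$ and $da$ to
$[K,L]^\wedge a$. Both sides of (2) send $a$ to $[K,L]a$ and $da$ to
$(-1)^{k+l}d([K,L]a)$. Both sides of (3) send $a$ to $i_LKa$. They also agree
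on $da$, since $i_Ld=\cL_L+(-1)^{l-1}d\,i_L$ gives
\begin{align*}
[i_L,\cL_K]\,da&=(-1)^k\,i_L\,dKa-(-1)^{k(l-1)}\cL_KLa\\
&=(-1)^{k+l-1}d\,i_LKa+(-1)^k[L,K]a.
\end{align*}
By (1), (2) and injectivity, the two brackets inherit graded skew symmetry and
the Jacobi identity from the graded commutator.
\end{proof}

\section{Insertion operators on universal differential forms}

\sub{3.1. Universal forms}
Let $\Om^1(A)$ be the kernel of the multiplication $A\tilde\otimes A\to A$,
let $da=1\otimes a-a\otimes1$, and let $\Om^n(A)$ be the $n$-th power of
$\Om^1(A)$ for $\tilde\otimes_A$. The graded differential algebra
$\Om(A)=\bigoplus_{n\ge0}\Om^n(A)$ has the usual two universal properties
\cite[section 2]{CKMV}. A derivation $K$ from $A$ into a convenient bimodule
equals $\bar K\circ d$ for a unique bimodule homomorphism $\bar K$ on
$\Om^1(A)$. For each $\fA$ as in 2.1, the identity of $A$ extends to a unique
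homomorphism $\zeta:\Om(A)\to\fA$ of graded differential algebras.

\begin{stmt}{3.2. Lemma}
For $k\in\mathbb Z$ and $K\in\Der(A,\fA^k)$ there is exactly one linear mapping
$j_K:\Om(A)\to\fA$ of degree $k-1$ with $j_Ka=0$, $j_K\,da=Ka$, and
\[
j_K(\varphi\psi)=j_K\varphi\cdot\zeta\psi
 +(-1)^{(k-1)p}\,\zeta\varphi\cdot j_K\psi
\qquad(\varphi\in\Om^p(A),\ \psi\in\Om(A)).
\]
\end{stmt}

\begin{proof}
Such a mapping is a bimodule homomorphism, so it equals $\bar K$ on
$\Om^1(A)$. For $\om_r\in\Om^1(A)$ the product rule then forces
\[
j_K(\om_1\cdots\om_n)=\sum_{r=1}^n(-1)^{(k-1)(r-1)}\,
 \zeta\om_1\cdots\bar K\om_r\cdots\zeta\om_n .
\]
Conversely, the right hand side is bounded, multilinear and $A$-balanced, so
it defines a bimodule homomorphism on $\Om^n(A)$. Splitting the sum at $r=p$
gives the product rule.
\end{proof}

\begin{stmt}{3.3. Corollary}
For $\fA=\Om(A)$ the $j_K$ are insertion operators, and the graded Lie algebra
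of all graded derivations of $\Om(A)$ is rigid.
\end{stmt}

\begin{proof}
Here $\zeta$ is the identity. Rigidity is the uniqueness in 3.2 for $K=0$.
\end{proof}

\section{A rigid Lie algebra of derivations on Chevalley cochains}

\sub{4.1. Cochains}
Let $\g=\Der(A)$, and let $C^n(\g,E)$ be the space of skew symmetric
$n$-linear mappings $\g^n\to E$. We write $C=C(\g,A)$ for the Chevalley graded
differential algebra. If $\Sh(p,q)$ denotes the set of $(p,q)$-shuffles, its
operations are
\begin{align*}
(\varphi\psi)(X_1,\dots,X_{p+q})&=\sum_{\sigma\in\Sh(p,q)}\sign\sigma\;
 \varphi(X_{\sigma1},\dots,X_{\sigma p})\,\psi(X_{\sigma(p+1)},\dots),\\
(d\om)(X_0,\dots,X_n)&=\sum_r(-1)^rX_r\bigl(\om(\dots,\widehat{X_r},\dots)\bigr)\\
&\quad+\sum_{r<s}(-1)^{r+s}
 \om([X_r,X_s],\dots,\widehat{X_r},\dots,\widehat{X_s},\dots).
\end{align*}
The \emph{contractions} $i_X\om=\om(X,\dots)$, for $X\in\g$, are derivations
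of degree $-1$ which satisfy Cartan's formulas \cite{C}:
\[
[i_X,i_Y]=0,\qquad [[i_X,d],i_Y]=i_{[X,Y]}.\tag{1}
\]
The first is skew symmetry. The second holds because, by the formula for $d$,
\[
([i_X,d]\om)(X_1,\dots,X_n)=X(\om(X_1,\dots,X_n))
 -\sum_r\om(X_1,\dots,[X,X_r],\dots,X_n).
\]

The algebra $A$ acts on a cochain by multiplying its values. Hence the
exponential law gives the identification
\[
\Der(A,C^k)=C^k(\g,\g),\qquad
(Ka)(X_1,\dots,X_k)=K(X_1,\dots,X_k)(a).\tag{2}
\]
For such $K$ put $i_K|A=0$, and for $\om\in C^l$ with $l\ge1$ put
\[
(i_K\om)(X_1,\dots,X_{k+l-1})=\sum_{\sigma\in\Sh(k,l-1)}\sign\sigma\;
 \om\bigl(K(X_{\sigma1},\dots,X_{\sigma k}),X_{\sigma(k+1)},\dots\bigr).\tag{3}
\]
For $k=0$ this is a contraction. We write $i_XK=K(X,\dots)$, which is $0$ if
$k=0$.

\begin{stmt}{4.2. Lemma}
The $i_K$ are insertion operators on $C$, and $[i_X,i_K]=i_{i_XK}$.
\end{stmt}

\begin{proof}
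Boundedness and $i_K\,da=Ka$ are read off from 4.1(3). The product rule and
the commutator formula are linear in $K$. When evaluated on given arguments,
they involve only the restriction of $K$ to the finite dimensional space
$V\subset\g$ spanned by these arguments and $X$. On $V$ the cochain $K$ agrees
with a finite sum of cochains $\kappa\otimes Y$, where $Y\in\g$ and
$\kappa\in C^k$ is scalar valued: extend a basis of $V^*$ to $\g$ by the
Hahn-Banach theorem and take products.

So we may assume that $K=\kappa\otimes Y$. Then $i_K\om=\kappa\cdot i_Y\om$.
This is a derivation because $\kappa$ lies in the graded center of $C$, and
$[i_X,\kappa\cdot i_Y]=(i_X\kappa)\cdot i_Y$ because $[i_X,i_Y]=0$.
\end{proof}

\sub{4.3. Prolonging the contractions}
Put $\cD_k=0$ for $k<-1$, let $\cD_{-1}=\{i_Y:Y\in\g\}$, and define recursively
\[
\cD_k=\{D\in\Der_kC:\ [i_X,D]\in\cD_{k-1}\text{ for all }X\in\g\}
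\qquad(k\ge0).
\]

\begin{stmt}{4.4. Proposition}
$\cD=\bigoplus_k\cD_k$ is a graded Lie algebra, it contains $d$ and all $i_K$,
and it is rigid.
\end{stmt}

\begin{proof}
Let $D\in\cD_k$ and $E\in\cD_l$. If $k<0$ or $l<0$, then $[D,E]\in\cD_{k+l}$
by the definition and $[i_X,i_Y]=0$. Otherwise this follows by induction on
$k+l$ from
\[
[i_X,[D,E]]=[[i_X,D],E]+(-1)^k[D,[i_X,E]].
\]

By 4.1(1) we have $[i_X,d]\in\cD_0$ for all $X$, so $d\in\cD_1$. By 4.2 and
induction on $k$ we have $i_K\in\cD_{k-1}$ for $K\in C^k(\g,\g)$.

Let $D\in\cD_k$ vanish on $A$ and on $dA$. We show $D=0$ by induction on $k$.
If $D=i_Y$, then $Ya=D\,da=0$ for all $a$, so $D=0$. Let $k\ge0$. Since $i_X$
kills $A$ and maps $dA$ into $A$, the derivation $[i_X,D]\in\cD_{k-1}$ also
vanishes on $A$ and on $dA$. By induction it is zero. Thus $D$ commutes up to
sign with all contractions, and for $\om\in C^n$ we get
\[
(D\om)(X_1,\dots,X_{n+k})=i_{X_{n+k}}\cdots i_{X_1}D\om
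 =\pm D\bigl(i_{X_{n+k}}\cdots i_{X_1}\om\bigr)=0,
\]
because the last argument of $D$ lies in $A$ if $k=0$ and is zero if $k>0$.
\end{proof}

\section{The calculus on the four graded differential algebras}

\sub{5.1. The two intermediate algebras}
The center $Z$ of $A$ is stable under $\g$, and $\g$ is a $Z$-module. The
$Z$-multilinear cochains form a closed graded subalgebra $C_Z=C_Z(\g,A)$ of
$C$. It is stable under $d$. Indeed, $[zX_0,X_r]=z[X_0,X_r]-X_r(z)X_0$, so if
$X_0$ is replaced by $zX_0$ in the formula for $d\om$, the two terms containing
$X_r(z)$ cancel. The identification 4.1(2) restricts to
$\Der(A,C_Z)=C_Z(\g,\g)$.

As in \cite[7.1]{DVM}, the convenient graded differential algebra $\OD(A)$ is
the image of $\zeta:\Om(A)\to C_Z$ with the quotient structure (see 6.3 for a
comment on completeness). Its inclusion into $C_Z$ is bounded. Being a
quotient, it has the following property.
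\begin{enumerate}
\item If $T:C^n\to C^m$ is bounded and linear, and $T\circ\zeta$ is a bounded
mapping into $\OD^m(A)$, then $T$ restricts to a bounded mapping
$\OD^n(A)\to\OD^m(A)$.
\end{enumerate}

\begin{stmt}{5.2. Theorem \textup{\cite[8.1]{DVM}}}
For every convenient algebra $A$ the following mappings are bounded. Those on
the left are homomorphisms $f$ of graded differential algebras, and those on
the right are $K\mapsto fK:=f\circ K$.
\[
\begin{CD}
\Om(A)\\ @VV{\zeta}V\\ \OD(A)\\ @VV{\subset}V\\
C_Z(\g,A)\\ @VV{\subset}V\\ C(\g,A)
\end{CD}
\qquad\qquad
\begin{CD}
\Der(A,\Om(A))\\ @VVV\\ \Der(A,\OD(A))\\ @VV{\subset}V\\
\Der(A,C_Z)=C_Z(\g,\g)\\ @VV{\subset}V\\ \Der(A,C)=C(\g,\g)
\end{CD}
\]
Each algebra $\fA$ on the left has canonical insertion operators, namely
$i_K=j_K$ on $\Om(A)$, and the operators \textup{4.1(3)} on the other three.
Together with the Lie derivations $\cL_K=[i_K,d]$ they satisfy all conclusions
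of \textup{2.3}. In particular $[\ ,\ ]^\wedge$ and $[\ ,\ ]$ are graded Lie
brackets on $\Der(A,\fA)$, characterized by
\[
[i_K,i_L]=i_{[K,L]^\wedge},\qquad[\cL_K,\cL_L]=\cL_{[K,L]}.
\]
Every arrow $f$ satisfies
\begin{gather*}
f\circ i_K=i_{fK}\circ f,\qquad f\circ\cL_K=\cL_{fK}\circ f,\\
f[K,L]^\wedge=[fK,fL]^\wedge,\qquad f[K,L]=[fK,fL].
\end{gather*}
\end{stmt}

The left column was set up in 5.1, and composition with a bounded linear
mapping is bounded. For $\Om(A)$ and for $C$ the calculus is given by 2.3,
whose hypothesis was verified in 3.3 and 4.4. The two remaining steps are 5.3
and 5.4.

\sub{5.3. Restriction to the intermediate algebras}
If $K$ and $\om$ are $Z$-multilinear, then so is each term of 4.1(3). Hence
$i_K$ preserves $C_Z$ for $K\in\Der(A,C_Z)$.

Let $K\in\Der(A,\OD^k(A))$, and let $j_K:\Om(A)\to\OD(A)$ be the bounded
mapping from 3.2. As mappings into $C$, both $j_K$ and $i_K\circ\zeta$ satisfy
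the conditions of 3.2 for $K$. Therefore
\[
i_K\circ\zeta=j_K,
\]
and by 5.1(1) the operator $i_K$ restricts to a bounded derivation of $\OD(A)$.

So for $\fA=C_Z$ and $\fA=\OD(A)$ we obtain insertion operators by restriction
from $C$. By 2.2 the derivations $i_L\circ K$, $[K,L]^\wedge$ and $[K,L]$ lie
in $\Der(A,\fA)$ whenever $K$ and $L$ do, and they agree with those formed in
$C$. The conclusions of 2.3 now hold for $\fA$ because they hold for $C$.

\sub{5.4. Compatibility with the arrows}
For the two inclusions, $f\circ i_K=i_{fK}\circ f$ holds by construction. For
$K\in\Der(A,\Om^k(A))$, both $\zeta\circ j_K$ and $i_{\zeta K}\circ\zeta$
satisfy the conditions of 3.2 for $\zeta K$, so they are equal. Each arrow
commutes with $d$, hence it intertwines the Lie derivations as well. Applying
$f$ to 2.2(1) and 2.2(2) now shows that it preserves both brackets. This
completes the proof of Theorem 5.2. \qed

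\section{Complements}

\begin{stmt}{6.1. Corollary}
A derivation $D\in\Der_kC$ with $k\ge0$ is of the form $\cL_K+i_L$ if and only
if $[i_{X_0},[\dots,[i_{X_k},D]\dots]]$ is a contraction for all
$X_0,\dots,X_k\in\g$.
\end{stmt}

\begin{proof}
The condition says that $D\in\cD_k$, so it is necessary by 4.4. If it holds,
put $K=D|A$ and $La=(D-\cL_K)\,da$. Since $D-\cL_K$ vanishes on $A$, the
mapping $L$ is a derivation, and rigidity gives $D=\cL_K+i_L$.
\end{proof}

\sub{6.2. The explicit formulas}
The formulas which are the starting point of \cite[5.7]{DVM} also follow from
rigidity. For $K\in C^k(\g,\g)$ and $\om\in C^l$ put
\[
(e_K\om)(X_1,\dots,X_{k+l})=\sum_{\sigma\in\Sh(k,l)}\sign\sigma\;
 K(X_{\sigma1},\dots,X_{\sigma k})\bigl(\om(X_{\sigma(k+1)},\dots)\bigr).
\]
For $K=\kappa\otimes Y$ this is $\kappa\cdot(Y\circ\om)$, and
$\om\mapsto Y\circ\om$ is a derivation which commutes with all contractions.
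As in 4.2 it follows that $e_K$ is a derivation with $[i_X,e_K]=e_{i_XK}$.
Thus $e_K\in\cD_k$.

Let $\partial$ be the differential of $C(\g,\g)$ for the adjoint
representation. It is given by the formula for $d$, with $[X_r,K(\dots)]$ in
place of $X_r(\om(\dots))$. Writing out this commutator gives
$(\partial K)a=d(Ka)-(-1)^ke_K\,da$. Since also $e_Ka=Ka$, the two sides of
\[
\cL_K=e_K+(-1)^k\,i_{\partial K}
\]
agree on $A$ and on $dA$, so they are equal. Inserting this into 2.2(2) gives
the formula of \cite{NR} and \cite[5.7]{DVM},
\[
[K,L]=[K,L]_\wedge+(-1)^k\,i_{\partial K}\circ L
 -(-1)^{kl+l}\,i_{\partial L}\circ K .
\]
Here $[K,L]_\wedge=e_K\circ L-(-1)^{kl}e_L\circ K$ is the shuffle product of
$K$ and $L$ formed with the Lie bracket of $\g$.

\sub{6.3. Remark on the definition of $\OD(A)$}
In \cite{DVM} the quotient $\Om(A)/\ker\zeta$ is regarded as a convenient
vector space, although a locally convex quotient need not be Mackey complete in
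general. This causes no restriction on $A$ if the image is formed in the
category of convenient vector spaces, as follows.

Consider all convenient spaces $F\subset C_Z^n$ with bounded inclusion into
which $\zeta$ maps $\Om^n(A)$ boundedly. Let $Q^n$ be their intersection, with
the structure of a closed subspace of their product. It is convenient, and it
equals the quotient whenever the quotient is convenient.

Let $E\subset G$ be a bounded inclusion of convenient spaces, and let
$T:C^n\to G$ be bounded and linear, with $T\circ\zeta$ bounded into $E$. The
space $\{\om\in C_Z^n:T\om\in E\}$, identified with a closed subspace of
$C^n_Z\times E$ by the graph of $T$, is one of the spaces $F$. Hence $T$ maps
$Q^n$ boundedly into $E$. This contains 5.1(1) for $Q=\bigoplus_nQ^n$.

It also shows that $Q$ is a convenient graded differential algebra. For the
differential take $T=d$. For the product $Q^p\times Q^q\to Q^{p+q}$ treat one
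factor at a time, taking as $E\subset G$ first
$L(\Om^p(A),Q^{p+q})\subset L(\Om^p(A),C^{p+q})$ and then
$L(Q^q,Q^{p+q})\subset L(Q^q,C^{p+q})$. Section 5 uses no other property of
$\OD(A)$, so it applies to $Q$ without change.

\begin{thebibliography}{99}

\bibitem{BD} A. Baishya, A. Das, \emph{Cup product, Fr\"olicher-Nijenhuis
bracket and the derived bracket associated to Hom-Lie algebras},
arXiv:2409.01865.

\bibitem{CKMV} A. Cap, A. Kriegl, P. W. Michor, J. Van\v zura, \emph{The
Fr\"olicher-Nijenhuis bracket in non commutative differential geometry}, Acta
Math. Univ. Comenianae \textbf{62} (1993), 17--49.

\bibitem{C} H. Cartan, \emph{Notions d'alg\`ebre diff\'erentielle; application
aux groupes de Lie et aux vari\'et\'es o\`u op\`ere un groupe de Lie}, Colloque
de Topologie, Bruxelles 1950, 15--27.

\bibitem{DY} A. De Nicola, I. Yudin, \emph{Covariant Lie derivatives and
Fr\"olicher-Nijenhuis bracket on Lie algebroids}, arXiv:1412.2533.

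\bibitem{DV} M. Dubois-Violette, \emph{D\'erivations et calcul diff\'erentiel
non commutatif}, C. R. Acad. Sci. Paris S\'er. I \textbf{307} (1988), 403--408.

\bibitem{DVM} M. Dubois-Violette, P. W. Michor, \emph{The Fr\"olicher-Nijenhuis
bracket for derivation based non commutative differential forms},
arXiv:dg-ga/9410007; published as \emph{More on the Fr\"olicher-Nijenhuis
bracket in non commutative differential geometry}, J. Pure Appl. Algebra
\textbf{121} (1997), 107--135. Numbers refer to the arXiv version.

\bibitem{FK} A. Fr\"olicher, A. Kriegl, \emph{Linear spaces and differentiation
theory}, Wiley, Chichester, 1988.

\bibitem{FN} A. Fr\"olicher, A. Nijenhuis, \emph{Theory of vector-valued
differential forms, Part I}, Indag. Math. \textbf{18} (1956), 338--359.

\bibitem{KS} Y. Kosmann-Schwarzbach, \emph{Derived brackets}, Lett. Math. Phys.
\textbf{69} (2004), 61--87.

\bibitem{LP} S. Lavau, J. Palmkvist, \emph{Graded Lie superalgebras from
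embedding tensors}, arXiv:2601.23113.

\bibitem{LMS} P. Lecomte, P. W. Michor, H. Schicketanz, \emph{The multigraded
Nijenhuis-Richardson algebra, its universal property and application},
arXiv:math/9201257.

\bibitem{N} A. Nijenhuis, \emph{Vector form brackets in Lie algebroids}, Arch.
Math. (Brno) \textbf{32} (1996), 317--323.

\bibitem{NR} A. Nijenhuis, R. W. Richardson, \emph{Deformations of Lie algebra
structures}, J. Math. Mech. \textbf{17} (1967), 89--105.

\bibitem{T} N. Tanaka, \emph{On differential systems, graded Lie algebras and
pseudo-groups}, J. Math. Kyoto Univ. \textbf{10} (1970), 1--82.

\end{thebibliography}

\end{document}
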